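# The Unification Type of an Equational Theory under Two Instantiation Preorders: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unifiers can be compared on the variables of the unification problem (the restricted instantiation preorder) or on all variables (the unrestricted one). Baader and Fernández Gil showed that this choice affects the unification type, and left four combinations of types open. We settle all four: a pair of types occurs if and only if the two types are equal or the unrestricted one is infinitary or zero. Every such pair is realized by a finitely axiomatized regular theory.

We also strengthen their main theorem, according to which regular theories that are finite, locally finite, or restrictive monoidal are Noetherian. Its proof uses a proposition that fails for $\mathsf{ACU}$ and $\mathsf{ACUI}$. By a different argument, we obtain the conclusion for a single larger class that is closed under adding free function symbols. We show that regularity can be dropped in the monoidal case, that it cannot be dropped in the locally finite case, and that restrictiveness cannot be dropped. Finally, we determine the unrestricted type of Abelian groups with commuting homomorphisms.

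## 1. Introduction

In Robinson's work on syntactic unification [Rob65], one substitution is an instance of another if a suitable equality holds on all variables. Since Plotkin [Plo72], work on equational unification has mostly required this equality only on the variables of the problem. Each convention divides equational theories into the types unitary, finitary, infinitary, and zero.

Baader [Baa91] noticed that the two conventions disagree for $\mathsf{ACUI}$. This theory is unitary in the restricted setting but not in the unrestricted one, where Baader and Ludmann [BL16] later excluded type finitary as well. Baader and Fernández Gil [BF25, BF26] studied the phenomenon systematically. The main theorem of [BF26] states that a regular theory is Noetherian, and hence not of unrestricted type zero, if it is finite, locally finite, or monoidal and "restrictive". That article leaves open whether a unitary theory can become finitary, and whether a unitary, finitary, or infinitary theory can drop to type zero. It also asks about unification with free symbols and about the theory $\mathsf{AGh}$.

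The present article answers these questions and determines which hypotheses of the main theorem are needed.

1. A unitary theory never becomes finitary, but the other three open changes all occur (Theorem 3.4).
2. A regular theory is Noetherian whenever each term has only finitely many non-erasing generalizations over each finite set of variables (Theorem 6.4). This covers the three classes of [BF26], the description logic $\mathcal{EL}$, and the theory of monoids. It remains true in the presence of arbitrary free function symbols (Theorem 6.6).
3. Every restrictive monoidal theory is Noetherian, whether regular or not (Theorem 6.9).
4. There are a regular monoidal theory and a locally finite theory that both are unitary in the restricted setting and of type zero in the unrestricted one (Theorems 5.1 and 5.3, Proposition 5.2).
5. The unrestricted type of $\mathsf{AGh}$ is unitary. With two or more commuting homomorphisms it is infinitary (Theorem 6.10).

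The upper bounds of [BF26] are derived from a proposition in its Section 6.1, which Example 6.1 below refutes. We therefore use none of those bounds. They are all true, and follow from our results.

Sections 2 and 3 introduce the theories and the notions from unification that we need. Section 4 treats problems with finite complete sets of unifiers. Section 5 proves the type zero results, Section 6 the upper bounds, and Section 7 concludes.

## 2. Equational theories

Signatures $\Sigma$ are finite, $V$ is a countably infinite set of variables, and $T(\Sigma,Y)$ is the set of terms with variables in $Y$. We write $\approx$ for equality modulo the theory $E$ at hand, which is assumed to be non-trivial.

### 2.1 Regular, finite, and locally finite theories

A theory is *regular* if the two sides of each of its identities contain the same variables. In this case $s\approx t$ implies $\mathrm{Var}(s)=\mathrm{Var}(t)$. A theory is *finite* if all $\approx$-classes are finite, and *locally finite* if $T(\Sigma,Y)$ meets only finitely many classes for each finite $Y$. Finite theories are regular [BHS89].

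The letters $\mathsf A,\mathsf C,\mathsf U,\mathsf I$ stand for associativity, commutativity, a unit $0$, and idempotency of a binary symbol $+$, and $\mathsf h$ stands for a homomorphism. As in [BF26], $\mathsf D$ is two-sided distributivity, $\mathsf{AG}$ is the theory of Abelian groups, and $\mathcal{EL}$ and $\mathcal{FL}_0$ axiomatize equivalence in these description logics.

### 2.2 Monoidal theories

A theory is *monoidal* if it entails $\mathsf{ACU}$ and all its further symbols are unary homomorphisms for $+$ and $0$. By [Nut90], such a theory determines a semiring $S$ such that the classes of terms correspond to the finitely supported vectors in $S^{(V)}$. The class of a variable $v$ is the unit vector $e_v$.

Following [BF26], a monoidal theory is *restrictive* if $S$ has a total preorder $\preceq$ such that every element has only finitely many elements below it, and $a\prec b$ implies both $a\prec bc$ for all $c\ne0$ and $a\prec b+d$ for all $d$. Then

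$$b\preceq bc+d\qquad\text{whenever }c\neq0. \tag{1}$$

Indeed, otherwise $a:=bc+d$ satisfies $a\prec b$, hence $a\prec bc$, and hence $a\prec a$.

### 2.3 Theories with halving

Let $\mathsf{AC}_{1/2}$ consist of $\mathsf{AC}$ and the following identities for a unary symbol $d$:

$$d(x+y)\approx d(x)+d(y),\qquad d(x)+d(x)\approx x .$$

We define three extensions.

- $\mathsf{ACU}_{1/2}$ adds $x+0\approx x$ and $d(0)\approx0$.
- $\mathsf{ACh}_{1/2}$ adds $h(x+y)\approx h(x)+h(y)$ and $h(d(x))\approx d(h(x))$.
- $\mathsf{ACUh}_{1/2}$ adds all four of these identities and $h(0)\approx 0$.

These four *halving theories* are regular, and the two with a unit are monoidal.

Let $\mathbb D=\{m/2^k\mid m,k\in\mathbb N\}$. Put $S=\mathbb D[t]$ if $h$ is present, and $S=\mathbb D$ otherwise. Interpreting $d$ and $h$ as multiplication by $1/2$ and by $t$ makes $S^{(V)}$ a model. Every term is equivalent to $0$ or to a sum of terms $d^k(h^j(v))$ with a common, arbitrarily large $k$. For fixed $k$, the vector of such a sum determines it modulo $\mathsf{AC}$. Thus the classes of terms correspond to the vectors in $S^{(V)}$, with the zero vector excluded if there is no unit.

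### 2.4 Semilattices with a definedness test

The theory $\mathsf{ACUI}_\bot$ extends $\mathsf{ACUI}$ by a constant $\bot$ and a ternary symbol $[x,y,z]$, read as "if $x\neq\bot$ then $y$ else $z$". Its additional identities are:

- **(T1)** $[x,y,y]\approx y$ and $[x,[x,y,z],[x,y',z']]\approx[x,y,z']$.
- **(T2)** $[x,g(y_1,\dots,y_k),g(z_1,\dots,z_k)]\approx g([x,y_1,z_1],\dots,[x,y_k,z_k])$, where $g$ is $+$ or the ternary symbol.
- **(T3)** $[0,y,z]\approx y$, $\ [\bot,y,z]\approx z$, $\ [x,x,\bot]\approx x$, and $[x+x',y,z]\approx[x,[x',y,z],z]$.

Every model $L$ of $\mathsf{ACUI}$ yields a model $L_\bot=L\cup\{\bot\}$, in which $\bot$ is absorbing for $+$ and the test has its intended meaning. Let $\mathbf 3=\{0,1\}_\bot$.

For a finite set $W$ and $Q\subseteq W$, the *block* $B_Q\subseteq\mathbf 3^W$ consists of the tuples that differ from $\bot$ exactly on $Q$. Under $+$, it is a copy of $\{0,1\}^Q$, the free $\mathsf{ACUI}$-algebra on $|Q|$ generators. A map $\mathbf 3^W\to\mathbf 3^Y$ is *admissible* if it sends each block into a block by a monoid homomorphism.

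**Lemma 2.1.** *Two terms are equal modulo $\mathsf{ACUI}_\bot$ iff they define the same function on $\mathbf 3$. In particular, the theory is locally finite. The maps defined by tuples of terms are exactly the admissible ones.*

*Proof.* Let $a$ be an element of a subdirectly irreducible model, and put $\delta(b,c)=[a,b,c]$. By (T1) and (T2), $\delta$ is a decomposition operation [MMT87, Section 4.4]. Thus the relations $\alpha=\{(b,c)\mid\delta(b,c)=c\}$ and $\beta=\{(b,c)\mid\delta(b,c)=b\}$ are congruences with trivial intersection, and $b\mathrel\alpha\delta(b,c)\mathrel\beta c$. One of them is trivial, so $\delta$ is a projection.

Let $L$ be the set of those $a$ for which $\delta$ is the first projection. By (T3), $L$ contains $0$, its complement is $\{\bot\}$, and $a+b\in L$ iff $a,b\in L$. So the model is $L_\bot$.

Now let $s\in T(\Sigma,W)$ and $Q\subseteq W$. Induction on $s$ gives an expression $s_Q$ that is either $\bot$ or a possibly empty sum of distinct variables from $Q$, with the following property: $s$ and $s_Q$ have the same value in every $L_\bot$ whenever exactly the variables in $Q$ take values in $L$. The function defined by $s$ on $\mathbf 3$ determines all $s_Q$. The first claim thus follows from Birkhoff's subdirect representation theorem. The last claim follows because nested tests on the variables realize every family $(s_Q)_{Q\subseteq W}$. ∎

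## 3. Unification and unification types

Substitutions have finite domain. The *support* of $\sigma$ is $\mathrm{Supp}(\sigma)=\mathrm{Dom}(\sigma)\cup\mathrm{VRan}(\sigma)$. Thus $\mathrm{Supp}(\sigma)\subseteq Y$ iff $\sigma$ maps $Y$ into $T(\Sigma,Y)$ and fixes all other variables.

We write $\sigma\le^Y\theta$ if there is a substitution $\lambda$ with $\lambda\sigma(y)\approx\theta(y)$ for all $y\in Y$. The *unrestricted* preorder $\le^V$ is written $\le$, with strict part $<$ and induced equivalence $\sim$. The *restricted* preorder for a finite set $\Gamma$ of equations is $\le^X$, where $X=\mathrm{Var}(\Gamma)$. Unification is elementary unless stated otherwise.

Fix one of the two preorders. A set of unifiers of $\Gamma$ is *complete* if every unifier lies above one of its members, and *minimal* if its members are pairwise incomparable. A solvable problem is *unitary*, *finitary*, or *infinitary* if it has a minimal complete set with one, finitely many but more than one, or infinitely many members. Otherwise it has *type zero*. This happens iff some unifier has no minimal unifier below it [BS01].

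The type of a theory is the worst type of its solvable problems. A theory is *Noetherian* if there is no infinite chain $\theta_0>\theta_1>\cdots$. Such a theory cannot have unrestricted type zero.

The first of the following three tools is implicit in [BF26, Section 4].

**Lemma 3.1.** *If $Y$ is finite and $\mathrm{Supp}(\sigma)\subseteq Y$, then $\sigma\le^Y\theta$ iff $\sigma\le\theta$.*

*Proof.* Given a witness $\lambda$ for $\sigma\le^Y\theta$, redefine it to agree with $\theta$ outside $Y$. The converse is trivial. ∎

A substitution $\lambda$ *erases* $v$ if $\lambda(v)$ is a ground term. It is *non-erasing* if it erases no variable.

**Lemma 3.2.** *Let $E$ be regular, $\lambda\sigma\approx\theta$, and $\mathrm{Supp}(\theta)\subseteq Y$ with $Y$ finite. There is a permutation $\pi$ of $V$ with finite domain such that $\sigma'=\pi^{-1}\sigma$ and $\lambda'=\lambda\pi$ satisfy the following for all $z\notin Y$:*

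- *$\mathrm{Var}(\lambda'(z))=\{z\}$;*
- *$z$ occurs in $\sigma'(v)$ iff $v=z$.*

*In particular, $\lambda$ erases at most $|Y|$ variables.*

*Proof.* For $z\notin Y$ we have $\lambda\sigma(z)\approx z$. By regularity, some $u_z\in\mathrm{Var}(\sigma(z))$ satisfies $\mathrm{Var}(\lambda(u_z))=\{z\}$. If $u_z$ occurs in $\sigma(v)$, then $z$ occurs in $\theta(v)$, which forces $v=z$.

The map $z\mapsto u_z$ is injective. It is the identity outside the finite set $W=Y\cup\mathrm{Supp}(\sigma)$ and sends $W\setminus Y$ into $W$. It therefore extends to a permutation $\pi$ as required. Every variable erased by $\lambda$ lies in $\pi(Y)$. ∎

For a monoidal or halving theory, let $M_\sigma$ be the $V\times V$ matrix whose row $v$ is the vector of $\sigma(v)$. The matrices obtained are those that differ from the identity in finitely many entries and, if there is no unit, have no zero row. We have $M_{\lambda\sigma}=M_\sigma M_\lambda$.

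A problem on the variables $X$ is then a homogeneous linear system with a solution module $K\subseteq S^X$. A substitution $\sigma$ is a unifier iff the $X$-part of every column of $M_\sigma$ lies in $K$. Let $\mathrm{Col}(\sigma)\subseteq S^{(V)}$ be the right submodule generated by these columns.

**Lemma 3.3.** *In a monoidal theory, $\sigma\le\theta$ iff $\mathrm{Col}(\theta)\subseteq\mathrm{Col}(\sigma)$.*

*Proof.* The direction from left to right is clear. For the converse, express each column of $M_\theta$ by columns of $M_\sigma$, using the trivial expression for indices outside both supports. The coefficients form the matrix of a substitution. ∎

We can now state the classification.

**Theorem 3.4.** *There is a theory of restricted type $r$ and unrestricted type $u$ iff $u=r$ or $u$ is infinitary or zero. Each of these ten pairs is realized by a regular theory with finitely many identities.*

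| restricted \ unrestricted | unitary | finitary | infinitary | zero |
|---|---|---|---|---|
| **unitary** | $\emptyset$ | impossible ★ | $\mathsf{ACU}$ | $\mathsf{ACU}_{1/2}$ ★ |
| **finitary** | impossible | $\mathsf C$ | $\mathsf{AC}$ | $\mathsf{AC}_{1/2}$ ★ |
| **infinitary** | impossible | impossible | $\mathsf A$ | $\mathsf{ACh}_{1/2}$ ★ |
| **zero** | impossible | impossible | $\mathcal{EL}$ | $\mathsf{ACUh}_{1/2}$ |

*Table 1. The possible pairs of types. The cells marked ★ were open in [BF26].*

The impossible cells follow from Theorem 4.1, and the last column from Theorem 5.1 and Proposition 5.2. The entries $\emptyset$, $\mathsf C$, and $\mathsf A$ are established in [BF26, Section 4]. The restricted types of $\mathsf{ACU}$, $\mathsf{AC}$, and $\mathcal{EL}$ are known [BS01, BM10], and their unrestricted types are given by Corollary 6.7.

## 4. When the two preorders give the same type

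By [BF26, Section 4], the two types of a problem agree if it has a complete set of unifiers that uses no fresh variables. For regular theories, [BL16] and [BF26, Section 5] give a partial converse for single equations with variable-disjoint sides. Part (2) below is the full converse for finite complete sets.

**Theorem 4.1.** *Let $\Gamma$ be a problem and $X=\mathrm{Var}(\Gamma)$.*

1. *Every finite minimal complete set for $\le$ is a minimal complete set for $\le^X$. Hence a problem or theory whose unrestricted type is unitary or finitary has the same restricted type.*
2. *If $E$ is regular, then $\Gamma$ has a finite complete set for $\le$ iff it has a finite complete set for $\le^X$ whose members have support in $X$.*

*Proof.* (1) Let $\mathcal S$ be a finite minimal complete set for $\le$. It is clearly complete for $\le^X$. Choose a finite $Y\supseteq X$ that contains the supports of all its members, and a renaming $\rho$ of $Y$ into $V\setminus Y$.

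Fix $\sigma\in\mathcal S$. Let $\hat\sigma$ agree with $\rho\sigma$ on $X$ and with the identity elsewhere. This is a unifier, so $\sigma_0\le\hat\sigma$ for some $\sigma_0\in\mathcal S$.

Suppose that $\tau\in\mathcal S$ and $\sigma\le^X\tau$. The terms $\hat\sigma(x)$ for $x\in X$ contain no variable of $Y$, so $\hat\sigma\le^Y\tau$. Thus $\sigma_0\le^Y\tau$. By Lemma 3.1 we get $\sigma_0\le\tau$, and hence $\sigma_0=\tau$. This applies in particular to $\tau=\sigma$. So $\sigma_0=\sigma$, and $\mathcal S$ is minimal for $\le^X$.

(2) The direction from right to left is Lemma 3.1. For the other direction, pass to a minimal complete subset $\mathcal S$ and keep the notation above. We have shown that each $\sigma\in\mathcal S$ satisfies $\lambda\sigma\approx\hat\sigma$ for some $\lambda$.

For $z\in Y\setminus X$, regularity gives a variable $u_z\in\mathrm{Var}(\sigma(z))\subseteq Y$ with $\mathrm{Var}(\lambda(u_z))=\{z\}$. These variables are distinct. None of them occurs in $\sigma(x)$ for $x\in X$, because $\hat\sigma(x)$ contains no variable of $Y$. So the terms $\sigma(x)$, $x\in X$, together contain at most $|X|$ variables. Renaming these into $X$ gives a $\le^X$-equivalent unifier with support in $X$. ∎

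For a regular Noetherian theory, this determines the unrestricted type of every solvable problem. It equals the restricted type if the condition in (2) holds, and it is infinitary otherwise.

## 5. Lower bounds

We now prove that the halving theories and $\mathsf{ACUI}_\bot$ have unrestricted type zero, and we compute their restricted types.

### 5.1 The halving theories

The idea is that the unrestricted preorder limits the number of columns available to a unifier. With too few columns, one of them can always be improved slightly.

**Theorem 5.1.** *In each of the four halving theories, the problem*

$$x_1+x_2+x_3+x_4\approx^? x_5+x_5+x_5$$

*has unrestricted type zero.*

*Proof.* Let $X=\{x_1,\dots,x_5\}$. Consider the unifier $\theta$ with support $X$ given by

$$\begin{gathered}x_1\mapsto 2x_1+x_2,\qquad x_2\mapsto x_1+2x_2,\qquad x_3\mapsto 2x_3+x_4,\\ x_4\mapsto x_3+2x_4,\qquad x_5\mapsto x_1+x_2+x_3+x_4 .\end{gathered}$$

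Its non-zero columns with index in $X$ are

$$(2,1,0,0,1),\quad(1,2,0,0,1),\quad(0,0,2,1,1),\quad(0,0,1,2,1).$$

We show that no unifier $\sigma\le\theta$ is minimal. By Lemma 3.2, we may assume that for $z\notin X$ the only non-zero entry of column $z$ of $M_\sigma$ is in row $z$.

Call a non-zero vector *left* if its entries lie in $\mathbb D$ and it vanishes outside the rows $x_1,x_2,x_5$. Define *right* in the same way with the rows $x_3,x_4,x_5$. The left and right columns of $M_\sigma$ have indices in $X$. No column is both left and right, since every column solves the equation.

There is no cancellation in $S$. So if a left vector is an $S$-combination of columns, then all columns that contribute are left and their coefficients lie in $\mathbb D$. Consequently, the two left columns of $M_\theta$, which are linearly independent over $\mathbb Q$, are $\mathbb D$-combinations of left columns of $M_\sigma$. The same holds on the right.

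Thus $M_\sigma$ has at least two left and at least two right columns, and at most five of them altogether. By symmetry, we may assume that it has exactly two left columns $a,b$, with indices $u,w$. They are linearly independent over $\mathbb Q$.

If a left column vanishes in row $x_1$ or $x_2$, then the equation shows that its entries in both rows lie in $3\mathbb D$. This cannot hold for both $a$ and $b$, because $1\notin3\mathbb D$. So one of them, say $a$, is positive in the rows $x_1$ and $x_2$, and therefore also in row $x_5$. For large $k$, the vector

$$a'=a-2^{-k}b$$

is still positive in these three rows.

Replacing $a$ by $a'$ creates no zero row and yields a unifier $\sigma'$. We have $\sigma\approx\{w\mapsto w+d^k(u)\}\,\sigma'$, so $\sigma'\le\sigma$. If also $\sigma\le\sigma'$, then the left vector $a'$ is a $\mathbb D$-combination of $a$ and $b$. This contradicts their linear independence. Hence $\sigma'<\sigma$. ∎

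**Proposition 5.2.** *The restricted types of $\mathsf{ACU}_{1/2}$, $\mathsf{AC}_{1/2}$, $\mathsf{ACh}_{1/2}$, and $\mathsf{ACUh}_{1/2}$ are unitary, finitary, infinitary, and zero, respectively.*

*Proof.* Fix a solvable problem with variables $X$ and solution module $K$. In this proof, "column" means the $X$-part of a column.

Let $K_m$ be the set of solutions whose entries have degree at most $m$. Comparing coefficients and clearing denominators identifies $K_m$ with the set of $\mathbb D$-solutions of a finite homogeneous system over $\mathbb Z$. The $\mathbb N$-solutions of such a system form a finitely generated monoid by Dickson's lemma. So $K_m$ is generated over $\mathbb D$ by a finite set $H_m$ of non-zero vectors.

For $H\subseteq H_m$, let $\gamma_H$ be a unifier whose non-zero columns are the members of $H$. If there is no unit, we admit only sets $H$ that produce no zero row. Let $\mathcal F_m$ be the finite set of these unifiers. If all columns of a unifier $\theta$ lie in $K_m$, express them by $H_m$, and let $H$ be the set of generators actually used. Then $\gamma_H\le^X\theta$.

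*The theories without $h$.* Here $K=K_0$, so $\mathcal F_0$ is complete. With a unit, $\gamma_{H_0}$ is a most general unifier.

Without a unit, $\sigma\le^X\theta$ implies that each non-zero column of $\sigma$ has a non-zero multiple that is a summand of a column of $\theta$. Consider the problem $x_1+x_2\approx^?x_3+x_4$, the unifier with columns $(1,0,1,0),(0,1,0,1)$, and the unifier with columns $(1,0,0,1),(0,1,1,0)$. A unifier below both would have a column with exactly one non-zero entry, and no such column is a solution. So $\mathsf{AC}_{1/2}$ is finitary.

*The theories with $h$.* For $k\ge1$, the problem $x_1+h(x_2)\approx^?x_2+x_3$ has the unifier with the single column

$$c_k=(1,\;1+t+\dots+t^{k-1},\;t^k).$$

Every solution $(p_1,p_2,p_3)$ satisfies $p_1(1)=p_3(1)$, and $p_1=p_3=0$ forces $p_2=0$. Hence $p_1$ and $p_3$ are non-zero in every non-zero solution. Suppose that such a solution contributes to $c_k$ with coefficient $a\ne0$. The first row shows that $a\in\mathbb D$, and the third row then shows that $\deg p_3=k$. So this problem has no finite complete set.

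With a unit, any two unifiers have a common lower bound among the unifiers, obtained by putting their columns side by side. A minimal complete set would thus be a singleton. Therefore $\mathsf{ACUh}_{1/2}$ has type zero.

Without a unit, let $\theta$ be a unifier of an arbitrary problem, with columns in $K_m$. By the observation on summands, every unifier $\sigma\le^X\theta$ also has its columns in $K_m$, and thus lies above a member of $\mathcal F_m$. A minimal element of $\{\gamma\in\mathcal F_m\mid\gamma\le^X\theta\}$ is therefore a minimal unifier below $\theta$. So $\mathsf{ACh}_{1/2}$ is infinitary. ∎

Since $\mathsf{ACU}_{1/2}$ is regular and monoidal, restrictiveness cannot be omitted from the main theorem of [BF26].

### 5.2 A locally finite theory

Next, we show that regularity cannot be omitted in the locally finite case. The proof combines the equation $x_1+x_2+x_3\approx^?x_4+x_5$, which is used for $\mathsf{ACUI}$ in [BL16, BF26], with the fact that every relevant unifier leaves one block unexploited.

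**Theorem 5.3.** *The theory $\mathsf{ACUI}_\bot$ has restricted type unitary and unrestricted type zero.*

*Proof.* For finite $Y$ and $W$, a substitution $\sigma$ that maps $Y$ into $T(\Sigma,W)$ defines an admissible map $\sigma^*:\mathbf 3^W\to\mathbf 3^Y$. Call the images of blocks under $\sigma^*$ the *pieces* of $\sigma$. Then

$$\sigma\le^Y\theta\quad\text{iff}\quad\text{every piece of $\theta$ is contained in a piece of $\sigma$.}\tag{2}$$

In fact, by Lemma 2.1, $\sigma\le^Y\theta$ means that $\theta^*=\sigma^*\circ g$ for an admissible $g$, since superfluous variables in a witness can be replaced by $0$. Such a $g$ gives the inclusions. Conversely, if $\theta^*(B)\subseteq\sigma^*(B')$, then $g$ can be defined on $B$ by lifting the images of the free generators of $B$ to $B'$.

*The restricted type.* Let $P\subseteq\mathbf 3^X$ be the set of solutions in $\mathbf 3$ of a solvable problem. A substitution $\sigma$ is a unifier iff $\sigma^*$ takes values in $P$. For each block $B$, the set $P\cap B$ is empty or a submonoid of $B$. For large $W$, there is thus an admissible map $\mathbf 3^W\to P$ that has all non-empty sets $P\cap B$ among its pieces. By (2), it defines a most general unifier.

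*The unrestricted type.* Let $X=\{x_1,\dots,x_5\}$ and

$$\Gamma=\{\,x_1+x_2+x_3\approx^?x_4+x_5,\ \ [x_4+x_5,0,\bot]\approx^?0\,\}.$$

In a solution in $\mathbf 3$, no $x_i$ has the value $\bot$. Let $\theta$ be the unifier that maps every $x_i$ to $[x_1,x_1,0]$. Let $\sigma\le\theta$ be any unifier, and choose a finite $W\supseteq X\cup\mathrm{Supp}(\sigma)$. View $\sigma^*$ and $\theta^*$ as maps $\mathbf 3^W\to\mathbf 3^W$.

The one-point block $B_\emptyset$ is sent by $\sigma^*$ to the zero of a block $B_Q$ with $Q\supseteq X$. The piece $\theta^*(B_Q)$ contains this zero and at least one other point. By (2), it lies in some $\sigma^*(B_R)$, and $R\ne\emptyset$. Thus

$$\sigma^*(B_\emptyset)\subseteq\sigma^*(B_R)\quad\text{for some }R\neq\emptyset. \tag{3}$$

Let $K$ be the monoid of all solutions of $\Gamma$ in $B_W=\{0,1\}^W$. It has $6+(|W|-5)=|W|+1$ minimal non-zero elements. These generate $K$ and belong to every generating set. Each piece of $\sigma$ consists of solutions, lies in a single block, and is generated by at most $|W|$ elements. Hence no piece of $\sigma$ contains $K$.

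Take a set $Z$ of $|W|+1$ new variables. On $\mathbf 3^{W\cup Z}$, the substitution $\sigma$ acts as $\sigma^*\times\mathrm{id}$. Change this map on the single block $B_\emptyset\times\{0,1\}^Z$, so that it sends this block homomorphically onto $K\times\{\bot\}^Z$. The result defines a unifier $\sigma'$ with support in $W\cup Z$.

By (3), the piece that was removed is contained in the retained piece $\sigma^*(B_R)\times\{0,1\}^Z$. The new piece is contained in no old one. So (2) and Lemma 3.1 give $\sigma'<\sigma$. Thus no unifier below $\theta$ is minimal. ∎

## 6. Upper bounds

We first reduce the Noetherian property of a regular theory to chains with a fixed finite support. We then apply this reduction to a large class of regular theories, and finally turn to monoidal theories that need not be regular.

### 6.1 Reduction to a fixed support

The proposition in [BF26, Section 6.1] asserts that, in a regular theory, every $\sigma\le\theta$ is equivalent to a substitution with support in $\mathrm{Supp}(\theta)$. This fails in the presence of a unit.

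**Example 6.1.** Work modulo $\mathsf{ACU}$ or $\mathsf{ACUI}$, and let

$$\theta=\{y\mapsto0\},\qquad\sigma=\{z\mapsto z+y\}.$$

Then $\theta\sigma\approx\theta$, so $\sigma\le\theta$. Suppose that $\sigma'\sim\sigma$ has support in $\{y\}$, and let $\mu\sigma\approx\sigma'$. From $\mu(z)+\mu(y)\approx z$ and $\mu(y)\approx\sigma'(y)$ we get $\mathrm{Var}(\sigma'(y))\subseteq\{z\}\cap\{y\}=\emptyset$. But then $\sigma(y)=y$ is not an instance of $\sigma'(y)$, a contradiction.

The same example works for $\mathcal{EL}$, $\mathcal{FL}_0$, and $\mathsf{ACUh}$. The step that fails in [BF26] is the assumption that a permutation can make $\mathrm{VRan}(\sigma)$ disjoint from $\mathrm{Dom}(\theta)$.

The assertion does hold for non-erasing witnesses. Call a term $s$ a *pattern* of $t$ if $\lambda(s)\approx t$ for some non-erasing $\lambda$.

**Lemma 6.2.** *Let $E$ be regular, let $\lambda\sigma\approx\theta$ with $\lambda$ non-erasing, and let $Y=\mathrm{Supp}(\theta)$. Then $\sigma\sim\tau$ for some $\tau$ with support in $Y$ such that $\tau(y)$ is a pattern of $\theta(y)$ for all $y\in Y$.*

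*Proof.* Take $\sigma'$ and $\lambda'$ from Lemma 3.2. Let $\tau$ agree with $\sigma'$ on $Y$ and with the identity elsewhere. Then $\mathrm{Supp}(\tau)\subseteq Y$, each $\tau(y)$ is a pattern of $\theta(y)$, and $\tau\le\sigma'$ by Lemma 3.1.

Let $U$ be the set of variables that occur in some $\sigma'(y)$ with $y\in Y$. For $u\in U$, the set $\mathrm{Var}(\lambda'(u))$ is a non-empty subset of $Y$. Since $\lambda'\sigma'(z)\approx z$ for $z\notin Y$, no such $u$ occurs in $\sigma'(z)$. Let $\mu$ be the identity on $U$ and agree with $\lambda'$ elsewhere. Then $\mu\sigma'\approx\tau$, and so $\tau\sim\sigma'\sim\sigma$. ∎

Along an infinite chain, erasure can be eliminated by Ramsey's theorem.

**Proposition 6.3.** *A regular theory fails to be Noetherian iff there are a substitution $\theta$ and an infinite chain $\sigma_1>\sigma_2>\cdots$ such that each $\sigma_i$ has support in $Y=\mathrm{Supp}(\theta)$ and $\sigma_i(y)$ is a pattern of $\theta(y)$ for all $y\in Y$.*

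*Proof.* Only the direction from left to right needs proof. Let $\theta_0>\theta_1>\cdots$, with $\theta_i\approx\lambda_i\theta_{i+1}$. For $i<j$, put $\lambda_{ij}=\lambda_i\cdots\lambda_{j-1}$, so that $\theta_i\approx\lambda_{ij}\theta_j$. Let $G_{ij}$ be the set of variables erased by $\lambda_{ij}$.

For $h<i<j$, we have $\lambda_{hj}=\lambda_{hi}\lambda_{ij}$. Hence $G_{ij}\subseteq G_{hj}$, and $\lambda_{hj}$ agrees with $\lambda_{ij}$ on $G_{ij}$. By Lemma 3.2,

$$|G_{ij}|\le|G_{0j}|\le|\mathrm{Supp}(\theta_0)|.$$

By Ramsey's theorem, we may pass to a subsequence, renumbered from $0$, on which $|G_{ij}|$ is constant. Then $G_j:=G_{ij}$ does not depend on $i$, and neither does the restriction of $\lambda_{ij}$ to $G_j$.

Let $\varepsilon_j$ be this restriction, extended by the identity, and put $\tau_j=\varepsilon_j\theta_j$ for $j\ge1$. Since $\lambda_{j-1,j}\varepsilon_j=\lambda_{j-1,j}$, we have

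$$\theta_j\le\tau_j\le\theta_{j-1}.$$

It follows that $\tau_1>\tau_3>\tau_5>\cdots$.

Let $\mu_j$ be the identity on $G_j$ and agree with $\lambda_{0j}$ elsewhere. Then $\mu_j$ is non-erasing and $\mu_j\varepsilon_j=\lambda_{0j}$. Thus $\mu_j\tau_j\approx\theta_0$. Applying Lemma 6.2 with $\theta=\theta_0$ to $\tau_1,\tau_3,\dots$ gives the required chain. ∎

Together with Lemma 3.3, this yields an exact criterion in the regular monoidal case. Such a theory is Noetherian iff, for every $n$, each ascending chain of $n$-generated right submodules of $S^n$ becomes stationary.

### 6.2 Pattern-finite theories

Call $E$ *pattern-finite* if, for every term $t$ and every finite $Y$, the set $T(\Sigma,Y)$ contains only finitely many patterns of $t$ up to $\approx$. For such a theory, only finitely many substitutions, up to $\approx$, can appear in a chain as in Proposition 6.3. This proves the following result.

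**Theorem 6.4.** *Every regular pattern-finite theory is Noetherian.*

This theorem contains all the cases treated separately in [BF26].

**Proposition 6.5.** *Finite theories, locally finite theories, regular restrictive monoidal theories, $\mathcal{EL}$, and the theory of monoids are pattern-finite.*

*Proof.* For locally finite theories there is nothing to show. In a finite theory, the size of a pattern of $t$ is at most the largest size of a term equivalent to $t$, as in the corresponding argument of [BHS89]. For monoids, a pattern of a word is no longer than that word. In $\mathcal{EL}$, the role depth of a pattern of $t$ is at most that of $t$, and there are only finitely many inequivalent concepts of bounded role depth over finitely many names [BM10].

Now let $E$ be regular, monoidal, and restrictive, and let $\lambda(s)\approx t$ with $\lambda$ non-erasing. Let $b$ be the coefficient of a variable $y$ in $s$. Some variable $v$ occurs in $\lambda(y)$, and by regularity its coefficient $c$ in $\lambda(y)$ is non-zero. The coefficient of $v$ in $t$ has the form $bc+d$. By (1), $b$ lies below one of the finitely many distinct coefficients of $t$. This leaves finitely many possibilities for $b$. ∎

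Unlike local finiteness, the new property survives the addition of free symbols.

**Theorem 6.6.** *Let $E$ be regular and pattern-finite over $\Sigma$, and let $\Omega$ be a finite set of free function symbols. Then $E$ is pattern-finite, and hence Noetherian, over $\Sigma\cup\Omega$.*

*Proof.* We use variable abstraction, a standard tool in the combination of theories (see [BS96]). An *alien* of a term is a maximal subterm $g(t_1,\dots,t_k)$ with $g\in\Omega$. Let $t^\circ$ be obtained from $t$ by replacing each such alien by a new variable, indexed by $g$ and the classes of $t_1,\dots,t_k$. Then

$$s\approx t\quad\text{iff}\quad s^\circ\approx t^\circ .$$

Indeed, a rewrite step on $t$ either takes place in an argument of an alien and leaves $t^\circ$ unchanged, or it induces a rewrite step on $t^\circ$. For the converse, substitute aliens back for the new variables.

Fix a finite set $Y$. We proceed by induction on the size of $t$. Let $s\in T(\Sigma\cup\Omega,Y)$ and $\lambda(s)\approx t$, with $\lambda$ non-erasing.

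Each alien $g(s_1,\dots,s_k)$ of $s$ gives an alien of $\lambda(s)$. Regularity, applied to $\lambda(s)^\circ\approx t^\circ$, shows that $t$ has an alien $g(t_1,\dots,t_k)$ with $\lambda(s_i)\approx t_i$ for all $i$. By induction, there are only finitely many possibilities for the classes of the $s_i$. So the variables of $s^\circ$ belong to a finite set that depends only on $t$ and $Y$.

Moreover, $\lambda(s)^\circ$ is obtained from $s^\circ$ by a non-erasing substitution. It maps $y\in Y$ to $\lambda(y)^\circ$, and the variable of an alien $a$ to the variable of $\lambda(a)$. So $s^\circ$ is a pattern of $t^\circ$ over $\Sigma$. This leaves finitely many classes for $s^\circ$, and therefore for $s$. ∎

**Corollary 6.7.** *The theories $\mathsf A$, $\mathsf{AC}$, $\mathsf{ACU}$, $\mathsf{ACI}$, $\mathsf{ACUI}$, $\mathsf{AI}$, $\mathsf D$, $\mathcal{EL}$, $\mathcal{FL}_0$, and $\mathsf{ACUh}$ have unrestricted type infinitary. This holds for elementary unification, for unification with constants, and for general unification.*

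*Proof.* These theories are regular. Apart from $\mathcal{EL}$, each of them is finite, locally finite, or restrictive monoidal [BF26]. So Proposition 6.5 and Theorem 6.6 exclude type zero.

By [BF26, Sections 4 and 5], which do not use the proposition refuted above, each theory has an elementary problem without a finite complete set for $\le$. This remains so over $\Sigma\cup\Omega$. Indeed, suppose that $\lambda\sigma\approx\theta$ and that $\theta$ contains no free symbols. By regularity and abstraction, $\lambda\sigma$ contains none either. Then $\sigma$ contains none, and $\lambda$ can be chosen without them. So the members without free symbols of a complete set over $\Sigma\cup\Omega$ form a complete set over $\Sigma$. ∎

### 6.3 Monoidal theories without regularity

A finite semiring is always restrictive, via the preorder that relates all pairs. It turns out that finite semirings are the essential case in removing regularity. Here Lemma 3.2 is not available, and we replace it by a counting argument.

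**Lemma 6.8.** *Let $S$ be finite and $n\ge0$. There is a number $b$ with the following property. If $|Y|=n$ and $N=\mathrm{Col}(\sigma)$ contains $F=S^{(V\setminus Y)}$, then $N$ is generated by $F$ and at most $b$ further vectors.*

*Proof.* Choose a finite $W\supseteq Y\cup\mathrm{Supp}(\sigma)$ and put $Z=W\setminus Y$. Split the $W\times W$ part of $M_\sigma$ into the matrix $A$ of its $Y$-rows and the matrix $B$ of its $Z$-rows. Since $F\subseteq N$, there is a $W\times Z$ matrix $C$ with

$$AC=0,\qquad BC=I.$$

Let $J$ be the ideal of additively invertible elements of $S$. Call $u\in W$ *good* if there are $r\in S^Z$ and $w\in S^W$ with

$$Cr=e_u+w\quad\text{and}\quad Bw\in J^Z.$$

In this case $Ae_u+Aw=0$, so the vector $(Aw,Bw)\in N$ lies in the finite group $J^W$. Its inverse $(Ae_u,-Bw)$ is a sum of copies of it and thus lies in $N$. Adding $(0,Bw)\in F$ gives $(Ae_u,0)\in N$. So column $u$ of $M_\sigma$ belongs to $(N\cap S^Y)+F$. Since $|N\cap S^Y|\le|S|^n$, it suffices to bound the number of indices that are not good.

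Let $\bar S$ be the quotient of $S$ that identifies $a$ with $a+j$ for all $j\in J$, and let $q=|\bar S|$. Goodness can be tested in $\bar S$, since a difference in $J^W$ can be absorbed into $w$. If $q=1$, all indices are good. So assume $q\ge2$, and compute in $\bar S$ from now on.

In $\bar S$, a sum is zero only if all its summands are zero. Thus $BC=I$ gives $B_{zu}C_{uz'}=0$ for $z\ne z'$. Put $I_{zu}=B_{zu}C_{uz}\bar S$, and consider the maps

$$\alpha_z(s)=(B_{zu}C_{uz}s)_{u\in W},\qquad\beta_u(s)=(B_{zu}s)_{z\in Z}\qquad(s\in\bar S).$$

The map $\alpha_z:\bar S\to\prod_uI_{zu}$ is injective, because the entries of $\alpha_z(s)$ add up to $s$. The image of $\beta_u$ contains $\prod_zI_{zu}$, because

$$\beta_u((Cr)_u)=(B_{zu}C_{uz}r_z)_{z\in Z}\qquad\text{for all }r\in\bar S^Z. \tag{4}$$

Hence $p_z:=\prod_u|I_{zu}|\ge q$ and $p'_u:=\prod_z|I_{zu}|\le q$, and therefore

$$q^{|Z|}\le\prod_zp_z=\prod_up'_u\le q^{|Z|+n}.$$

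Let $k$ be the number of $z$ with $p_z>q$, and let $\ell$ be the number of $u$ with $p'_u<q$. Then $(1+1/q)^k\le q^n$ and $(1-1/q)^{-\ell}\le q^n$, so $k$ and $\ell$ are bounded in terms of $q$ and $n$. The product of the $k$ numbers $p_z>q$ is at most $q^{n+k}$. So at most $(n+k)\log_2q$ indices $u$ satisfy $I_{zu}\ne\{0\}$ for one of these $z$.

Consequently, all but boundedly many $u$ have the following two properties:

- $\beta_u$ is a bijection onto $\prod_zI_{zu}$;
- $\alpha_z$ is a bijection whenever $I_{zu}\ne\{0\}$.

We show that every such $u$ is good. The first property gives $B_{zu}\in I_{zu}$ for all $z$. By the second, we can choose $r_z$ such that $\alpha_z(r_z)$ has the entry $B_{zu}$ at $u$ and $0$ elsewhere, taking $r_z=0$ if $I_{zu}=\{0\}$.

By (4), we have $\beta_u((Cr)_u)=\beta_u(1)$, and hence $(Cr)_u=1$. Also by (4), $\beta_{u'}((Cr)_{u'})=0$ for $u'\ne u$. If $w$ is $Cr$ with its entry at $u$ set to $0$, then $Cr=e_u+w$ and $Bw=0$, as required. ∎

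The last step of the next proof discards generators that do not stay bounded along a chain. This idea is also used in [BF26, Section 6.4].

**Theorem 6.9.** *Every restrictive monoidal theory is Noetherian. In particular, so is every locally finite monoidal theory.*

*Proof.* Assume first that $S$ is infinite. Then $0\prec b$ for some $b\in S$. Let $c,c'\ne0$. By (1), we have $0\prec bc+bd$ for all $d$, and $0\prec bc\preceq bcc'$. Hence $c+d\ne0$ and $cc'\ne0$.

Delete from the signature all unary symbols $h$ with $h(x)\approx0$, and keep all valid identities between the remaining terms. This changes neither the classes of terms nor the instantiation preorder. A variable now occurs in a term iff its coefficient is non-zero. So the resulting theory is regular, and Proposition 6.5 and Theorem 6.4 apply.

Now let $S$ be finite, and suppose that $\theta_0>\theta_1>\cdots$. By Lemma 3.3, the modules $N_i=\mathrm{Col}(\theta_i)$ form a strictly ascending chain. Put $Y=\mathrm{Supp}(\theta_0)$. Then every $N_i$ contains $F=S^{(V\setminus Y)}$.

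Apply Lemma 6.8 and take all scalar multiples of the generators. This gives a number $m$ such that each $N_i$ is generated, as an additive monoid, by $F$ and vectors $g_{i1},\dots,g_{im}$. By adding elements of $F$, we may assume that every entry of $g_{ik}$ outside $Y$ is either zero or not additively invertible. If such a vector is a summand of a vector $c$, then it vanishes wherever $c$ vanishes outside $Y$. So each $c\in S^{(V)}$ has only finitely many summands of this form.

Pass to a subsequence, renumbered from $0$, on which each sequence $(g_{ik})_i$ is either constant or injective. Let $c\in N_1$. For large $i$, no $g_{ik}$ from an injective sequence is a summand of $c$. Since $c\in N_i$, it is then generated by $F$ and the constant generators. Thus $c\in N_0$, which contradicts $N_0\subsetneq N_1$. ∎

We finish with Abelian groups. Let $\mathsf{AGh}_k$ be $\mathsf{AG}$ with $k$ commuting homomorphisms, so that $\mathsf{AGh}=\mathsf{AGh}_1$. Its semiring is the Noetherian ring $S=\mathbb Z[t_1,\dots,t_k]$, and its restricted type is unitary [Baa93].

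**Theorem 6.10.** *The unrestricted type of $\mathsf{AGh}_k$ is unitary for $k=1$ and infinitary for $k\ge2$.*

*Proof.* Since $S$ is a ring, a submodule $N$ containing $S^{(V\setminus Y)}$ equals $(N\cap S^Y)\oplus S^{(V\setminus Y)}$. Since $S$ is Noetherian, Lemma 3.3 shows that the theory is Noetherian. By Theorem 4.1, its unrestricted type is thus unitary or infinitary.

Consider a problem with solution module $K\subseteq S^X$. The columns of its unifiers are exactly the vectors in $K\oplus S^{(V\setminus X)}$. So $\sigma$ is a most general unifier iff $\mathrm{Col}(\sigma)$ is this whole module.

Let $k=1$. The ring $\mathbb Z[t]$ has global dimension two, so the kernel $K$ of a map between free modules is projective. Finitely generated projective $\mathbb Z[t]$-modules are free [Ses58]. Thus $K$ has a basis of at most $|X|$ vectors. Padded with zero columns, this basis defines a most general unifier with support in $X$.

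Let $k\ge2$, and put $\mathfrak m=(2,t_1,\dots,t_k)$. Consider the equation $\sum_{i=1}^6m_ix_i=0$, where $m_1,\dots,m_6$ are the products of two elements of $\{2,t_1,t_2\}$. A most general unifier with support in a finite set $W\supseteq X$ would provide $|W|$ generators of $K\oplus S^{W\setminus X}$. This implies $\dim_{\mathbb F_2}K/\mathfrak mK\le6$.

The $m_i$ are linearly independent in $\mathfrak m^2/\mathfrak m^3$. Hence $K\subseteq\mathfrak mS^6$ and $\mathfrak mK\subseteq\mathfrak m^2S^6$. The 18 vectors $pe_i$ with $p\in\{2,t_1,t_2\}$ are linearly independent modulo $\mathfrak m^2S^6$, whereas the products $pm_i$ take only 10 values. Differences of vectors with the same product lie in $K$, and they span a space of dimension 8 modulo $\mathfrak m^2S^6$. So $\dim_{\mathbb F_2}K/\mathfrak mK\ge8$, and there is no most general unifier. ∎

## 7. Conclusion

### 7.1 Summary

The two unification types of a theory are subject to exactly one constraint: an unrestricted type that is unitary or finitary equals the restricted type. All other combinations occur, even among finitely axiomatized regular theories.

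The upper bounds stated in [BF26] hold, and they are special cases of one theorem about patterns that also covers general unification. Among their hypotheses, regularity is automatic for finite theories and unnecessary for restrictive monoidal ones. It cannot be dropped for locally finite theories, and restrictiveness cannot be dropped for regular monoidal ones.

### 7.2 Future and related work

Theorem 5.1 rests on the fact that, in a regular theory, the unrestricted preorder acts like a bound on the number of variables in a unifier. Unification types under explicit bounds of this kind are studied for Łukasiewicz logic by Abbadini and Spada [AS25].

Three questions from [BF26] are not settled here: whether the two types agree for all shallow theories, how to enumerate minimal complete sets efficiently in the unrestricted setting, and how unrestricted types behave under combinations with non-free symbols.

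## References

[AS25] M. Abbadini and L. Spada. The unification type of Łukasiewicz logic with a bounded number of variables. arXiv:2504.19011, 2025.

[Baa91] F. Baader. Unification, weak unification, upper bound, lower bound, and generalization problems. In *Proc. RTA 1991*.

[Baa93] F. Baader. Unification in commutative theories, Hilbert's basis theorem, and Gröbner bases. *J. ACM* 40(3), 1993.

[BF25] F. Baader and O. Fernández Gil. The unification type of an equational theory may depend on the instantiation preorder. In *Proc. FSCD 2025*, LIPIcs 337, article 8.

[BF26] F. Baader and O. Fernández Gil. The unification type of an equational theory may depend on the instantiation preorder: From results for single theories to results for classes of theories. arXiv:2601.08710, 2026.

[BHS89] H.-J. Bürckert, A. Herold, and M. Schmidt-Schauß. On equational theories, unification, and (un)decidability. *J. Symbolic Computation* 8, 1989.

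[BL16] F. Baader and P. Ludmann. The unification type of ACUI w.r.t. the unrestricted instantiation preorder is not finitary. In *Proc. UNIF 2016*, 31–35.

[BM10] F. Baader and B. Morawska. Unification in the description logic EL. *Logical Methods in Computer Science* 6(3), 2010.

[BS96] F. Baader and K. U. Schulz. Unification in the union of disjoint equational theories: Combining decision procedures. *J. Symbolic Computation* 21(2), 1996.

[BS01] F. Baader and W. Snyder. Unification theory. In *Handbook of Automated Reasoning*, 2001.

[MMT87] R. McKenzie, G. McNulty, and W. Taylor. *Algebras, Lattices, Varieties, Volume I*. Wadsworth & Brooks/Cole, 1987.

[Nut90] W. Nutt. Unification in monoidal theories. In *Proc. CADE 1990*.

[Plo72] G. Plotkin. Building-in equational theories. *Machine Intelligence* 7, 1972.

[Rob65] J. A. Robinson. A machine-oriented logic based on the resolution principle. *J. ACM* 12(1), 1965.

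[Ses58] C. S. Seshadri. Triviality of vector bundles over the affine space $K^2$. *Proc. Natl. Acad. Sci. USA* 44, 1958.
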